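\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hyp}[4]{{}_2F_1\!\left[\genfrac..{0pt}{}{#1\;\;#2}{#3};#4\right]}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{$\Iso$ is bijective for every isoparametric hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isoperimetric ratio $\Iso$ is known to vary monotonically along the M\"obius images of a torus of revolution in $\R^3$. We prove that this holds in all dimensions and for all isoparametric hypersurfaces of spheres, in particular for all compact cyclides of Dupin. We also find the isoparametric hypersurfaces whose M\"obius images are determined by their isoperimetric ratio. The proof writes the derivative of $\Iso$ as a double integral of Gaussian hypergeometric functions, and shows that the integrand is nonnegative.
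\end{abstract}

Motivated by Canham's model of biomembranes, Thomas Yu and Jingmin Chen~\cite{YuCh} asked whether a M\"obius image of the Clifford torus in $\R^3$ is determined, up to similarity, by its isoperimetric ratio. They reduced the question to the monotonicity of a function $\Iso$ of one variable. This was proved by Stephen Melczer and Marc Mezzarobba~\cite{MeMe} by rigorous numerics, and by Alin Bostan and Sergey Yurkevich~\cite{BoYu} from a hypergeometric closed form. The strongest result we know of is due to Bostan, Yu and Yurkevich~\cite{BoYuYu}: monotonicity holds for all product tori $\Sph^1\times\Sph^1\subset\Sph^3$, whereas uniqueness holds only for the square one. All these proofs are computer-assisted and specific to dimension three.

The product tori are the simplest nonspherical \emph{isoparametric} hypersurfaces, that is, hypersurfaces of a sphere with constant principal curvatures. This note treats the whole class. Our main result (Theorem~\ref{thm:mono}) says that the isoperimetric ratio of the stereographic image of such a hypersurface increases strictly to~$1$ as the pole approaches the hypersurface, from either side. The proof needs no computer algebra and no classification, and it covers the inhomogeneous examples as well. Theorem~\ref{thm:unique} then settles the question of Yu and Chen for the whole class.

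\smallskip
Let $n\geq3$ and $m=n-1$, and let $M\subset\Sph^n$ be a compact connected isoparametric hypersurface with $g\geq2$ distinct principal curvatures. (For $g=1$ all images are round spheres.) We use the following results of M\"unzner~\cite{Mu}; see also~\cite[Ch.~3]{CeRy}. One has $g\in\{2,3,4,6\}$, and the principal curvatures, ordered by size, have multiplicities alternately $p$ and $q$, so that $m=g(p+q)/2$. Put $\ell=\pi/g$. There is a function $\delta\colon\Sph^n\to[0,\ell]$ whose level sets $M_t$, for $0<t<\ell$, are the hypersurfaces parallel to $M$, and $M=M_\varphi$ for some $\varphi\in(0,\ell)$. The sets $M_0$ and $M_\ell$ are the focal submanifolds, of codimensions $p+1$ and $q+1$. The function $\delta$ is the distance to $M_0$, and $\cos g\delta$ is the restriction of a homogeneous polynomial of degree~$g$. The normal flow between the $M_t$ preserves their normalized volume measures. The volume of $M_t$ is
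\[
w(t)=\mathrm{const}\cdot\sin^p\frac{gt}2\,\cos^q\frac{gt}2,
\]
and the Laplacian satisfies $\Delta(f\circ\delta)=(f''+Hf')\circ\delta$, where $H=w'/w$.

Every compact M\"obius image of $M$ in $\R^n$ is similar to $\pi_x(M)$, where $\pi_x$ is the stereographic projection from some point $x\notin M$. Exchanging the names of $M_0$ and $M_\ell$ if necessary, we may assume that $\theta:=\delta(x)<\varphi$. The conformal factor of $\pi_x$ at $y$ is $(1-x\cdot y)^{-1}$. So the area of $\pi_x(M)$, the enclosed volume and the isoperimetric ratio are
\begin{equation}\label{def:iso}
A=\int_{M}\frac{\dd y}{(1-x\cdot y)^{m}},\qquad
V=\int_{\{\delta>\varphi\}}\frac{\dd y}{(1-x\cdot y)^{n}},\qquad
\Iso=n^{n/m}\,|B^n|^{1/m}\cdot\frac{V}{A^{n/m}},
\end{equation}
where $|B^n|$ is the volume of the unit ball. For $n=3$ this is the usual $6\sqrt\pi\,V/A^{3/2}$.

For $\nu\in\R$ we set
\[
\alpha=\frac{m+1}2+i\nu,\qquad \beta=m-\alpha=\frac{m-1}2-i\nu,
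\]
and note that $\Re(\alpha\beta)>0$. The equation $f''+Hf'=\alpha\beta f$ has the two solutions
\[
u(t)=\hyp{\alpha/g}{\beta/g}{(p+1)/2}{\sin^2\frac{gt}2},\qquad
v(t)=\hyp{\alpha/g}{\beta/g}{(q+1)/2}{\cos^2\frac{gt}2},
\]
which are regular at $0$ and at $\ell$, respectively. Their Wronskian $W=w\cdot(u'v-uv')$ is constant. It is nonzero, since otherwise $u$ would be regular at both ends and $\int_0^\ell(|u'|^2+\alpha\beta|u|^2)\,w\,\dd t$ would vanish. Finally, let
\[
G(\theta,\varphi)=\frac{u(\theta)\,v(\varphi)}{W},\qquad
\varpi(\nu)=\frac{2\pi^{n/2-1}}{\Gamma(n/2)\,\Gamma(m)}\,|\Gamma(\alpha)|^2\cosh\pi\nu,\qquad
\avg{f}=\int_\R f(\nu)\,\varpi(\nu)\,\dd\nu .
\]
Our substitute for the closed forms of~\cite{BoYu,BoYuYu} is the following.

\begin{thm}\label{thm:AV}
For $0\leq\theta<\varphi<\ell$, put $K(\theta,\varphi)=\avg{G(\theta,\varphi)}$. Then
\[
A=w(\varphi)\,K(\theta,\varphi)\qquad\text{and}\qquad V=-\frac{w(\varphi)}{mn}\,\partial_\varphi K(\theta,\varphi).
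\]
In particular, for fixed $M$, the ratio $\Iso=\Iso(\theta)$ depends only on $\theta$. Moreover,
\begin{equation}\label{eq:vanish}
\avg{\alpha\,G}=0\qquad\text{and}\qquad\avg{\beta^{-1}\partial_\varphi G}=0 .
\end{equation}
These integrals converge absolutely, even after multiplication of the integrand by a polynomial in $\nu$, and they may be differentiated under the integral sign.
\end{thm}

\begin{proof}
We first expand $(1-x\cdot y)^{-m}$ in Green functions. Such expansions are known in de Sitter field theory as K\"all\'en--Lehmann representations~\cite{BrMo,HPV}; we derive the version that we need. The Green function of $\alpha\beta-\Delta$ on $\Sph^n$ is the radial solution which is regular at the antipode and has the Newtonian singularity, namely
\[
\mathcal G(x,y)=(4\pi)^{-n/2}\sum_{j\geq0}\frac{\Gamma(\alpha+j)\,\Gamma(\beta+j)}{\Gamma(n/2+j)\,j!}\left(\frac{1+x\cdot y}2\right)^{j}.
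\]
For $a,b,c>0$, the total mass of the continuous dual Hahn weight is~\cite[Eq.~(9.3.2)]{KLS}
\[
\frac1{2\pi}\int_0^\infty\left|\frac{\Gamma(a+i\nu)\Gamma(b+i\nu)\Gamma(c+i\nu)}{\Gamma(2i\nu)}\right|^2\dd\nu=\Gamma(a+b)\Gamma(a+c)\Gamma(b+c).
\]
Letting $a\to0$ and using $|\Gamma(i\nu)/\Gamma(2i\nu)|^2=4\cosh\pi\nu$, we get
\[
I(c):=\int_\R|\Gamma(b+i\nu)\Gamma(c+i\nu)|^2\cosh\pi\nu\,\dd\nu=\pi\,\Gamma(b)\Gamma(c)\Gamma(b+c).
\]
Take $b=n/2$ and $c=(m-1)/2+j$, so that $\Gamma(\alpha+j)\Gamma(\beta+j)=(c+i\nu)\,|\Gamma(c+i\nu)|^2$. Terms odd in $\nu$ integrate to zero. Hence the integral of this product against $|\Gamma(\alpha)|^2\cosh\pi\nu$ is
\[
c\,I(c)=\pi\,\Gamma(n/2)\,\Gamma(n/2+j)\,\Gamma(m+j).
\]
With an additional factor $\alpha=b+i\nu$, the integral becomes $(bc+c^2)I(c)-I(c+1)=0$. Summing over $j$ by the binomial theorem gives
\begin{equation}\label{eq:KL}
\avg{\mathcal G(x,y)}=(1-x\cdot y)^{-m}\qquad\text{and}\qquad\avg{\alpha\,\mathcal G(x,y)}=0\qquad(x\neq y).
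\end{equation}
To justify the summation, note that $|\alpha|\leq3|c+i\nu|$ and $|c+i\nu|\geq1/2$. Thus $\avg{|\alpha^k\,\Gamma(\alpha+j)\Gamma(\beta+j)|}$ is at most a constant, depending on $k$ and $n$, times $I(c+k+1)$. Since $I(c+k+1)/(\Gamma(n/2+j)\,j!)$ grows polynomially in $j$, the function $\alpha^k\mathcal G$ and each of its derivatives in $x,y$ have a $\varpi$-integrable majorant as long as $y$ stays away from~$x$.

Next, we average over $y\in M_t$. Extend $G$ by symmetry in its two arguments, and let $h\in C_c^\infty(0,\ell)$. The function $U(s)=\int_0^\ell G(s,t)h(t)w(t)\,\dd t$ solves $\alpha\beta U-U''-HU'=h$, and it is a multiple of $u$ near $0$ and of $v$ near $\ell$. So $U\circ\delta$ is smooth on $\Sph^n$ and equals $\int\mathcal G(\cdot,y)\,h(\delta(y))\,\dd y$. As $h$ is arbitrary, the mean of $\mathcal G(x,\cdot)$ over $M_t$ is $G(\theta,t)$ for $\theta<t<\ell$. By~\eqref{eq:KL}, the mean of $(1-x\cdot y)^{-m}$ over $M_t$ is $K(\theta,t)$, and $\avg{\alpha G}=0$. This also gives the formula for $A$ and, on moving $x$ and $y$ along normal geodesics, the last assertion of the theorem.

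The formula for $V$ follows from the divergence theorem, because
\[
\Delta_y(1-x\cdot y)^{-m}=mn\,(1-x\cdot y)^{-n}.
\]
Lastly, integrating $(wv')'=\alpha\beta\,wv$ gives $w(\varphi)\,\beta^{-1}\partial_\varphi G(\theta,\varphi)=-\int_\varphi^\ell\alpha\,G(\theta,t)\,w(t)\,\dd t$. So the first identity in~\eqref{eq:vanish} implies the second.
\end{proof}

From now on, an index $j$ means that a quantity is taken at $\nu=\nu_j$. We define
\begin{equation}\label{def:Phi}
\Phi(\nu_1,\nu_2)=\frac{\beta_1\beta_2}{W_1W_2}\cdot
\left(\frac{u_1'u_2}{\beta_1}-\frac{u_1u_2'}{\beta_2}\right)\!(\theta)\cdot
\left(\frac{v_1v_2'}{\beta_2}-\frac{v_1'v_2}{\beta_1}\right)\!(\varphi).
\end{equation}
This function is symmetric, it vanishes for $\nu_1=\nu_2$, and $\Phi(-\nu_1,-\nu_2)=\overline{\Phi(\nu_1,\nu_2)}$. The identities~\eqref{eq:vanish} turn the derivative of $\Iso$ into an integral of $\Phi$.

\begin{thm}\label{thm:der}
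For $0<\theta<\varphi$,
\[
\frac{\Iso'(\theta)}{\Iso(\theta)}=\frac{w(\varphi)^2}{2m^2n\,AV}\iint_{\R^2}(\nu_1+\nu_2)\,\Im\Phi(\nu_1,\nu_2)\,\varpi(\nu_1)\varpi(\nu_2)\,\dd\nu_1\dd\nu_2 .
\]
\end{thm}

\begin{proof}
Write $K_\theta$, $K_\varphi$, $K_{\theta\varphi}$ for the partial derivatives of $K$. By~\eqref{def:iso} and Theorem~\ref{thm:AV},
\[
\frac{\Iso'}{\Iso}=\frac{K_{\theta\varphi}}{K_\varphi}-\frac nm\,\frac{K_\theta}{K}
=\frac{w(\varphi)^2}{m^2n\,AV}\,\bigl(nK_\theta K_\varphi-mKK_{\theta\varphi}\bigr).
\]
Expanding~\eqref{def:Phi}, we find
\[
\Phi=\partial_\theta G_1\,\partial_\varphi G_2+\partial_\varphi G_1\,\partial_\theta G_2
-\frac{\partial_\theta\partial_\varphi G_1}{\beta_1}\,\beta_2G_2-\beta_1G_1\,\frac{\partial_\theta\partial_\varphi G_2}{\beta_2}.
\]
From~\eqref{eq:vanish} and $\alpha+\beta=m$ we obtain
\begin{gather*}
\avg{\alpha\,\partial_\theta G}=\avg{\alpha\,\partial_\varphi G}=\avg{\beta^{-1}\partial_\theta\partial_\varphi G}=0,\\
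\avg{\beta G}=mK,\qquad\avg{\alpha\beta^{-1}\partial_\theta\partial_\varphi G}=-K_{\theta\varphi}.
\end{gather*}
Hence the integrals of $\Phi$ and of $\alpha_1\Phi$ against $\varpi(\nu_1)\varpi(\nu_2)$ are $2K_\theta K_\varphi$ and $mKK_{\theta\varphi}$, respectively. Since $-i\nu_1=n/2-\alpha_1$, the integral of $-i\nu_1\Phi$ is the real number $nK_\theta K_\varphi-mKK_{\theta\varphi}$. Take real parts and symmetrize in $\nu_1,\nu_2$.
\end{proof}

We come to the main result.

\begin{thm}\label{thm:mono}
For every compact connected isoparametric hypersurface $M\subset\Sph^n$ with $g\geq2$, one has $\Iso'(\theta)>0$ on $(0,\varphi)$ and $\lim_{\theta\to\varphi}\Iso(\theta)=1$. Thus $\Iso\colon[0,\varphi)\to[\Iso(0),1)$ is an increasing bijection.
\end{thm}

\begin{proof}
Proposition~\ref{prop:sign} below and the symmetries of $\Phi$ show that the integrand in Theorem~\ref{thm:der} is positive whenever $|\nu_1|\neq|\nu_2|$. Therefore $\Iso'>0$.

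The limit is a general fact about smooth hypersurfaces (see~\cite{YuCh} for $n=3$). Let $x$ tend to $M$ along a normal geodesic, put $\varepsilon=\varphi-\theta$, and dilate by $1/\varepsilon$ about~$x$. Then $\{\delta>\varphi\}$ converges smoothly, on compact sets, to a half-space of $\R^n$ at distance $1$ from the origin. As $1-x\cdot y=|x-y|^2/2$, the points with $|x-y|>R\varepsilon$ contribute $O(R^{-m})$ to $\varepsilon^mA$ and $O(R^{-n})$ to $\varepsilon^nV$, uniformly in $\varepsilon$. So $\varepsilon^mA$ and $\varepsilon^nV$ tend to the boundary area and the volume of the image of that half-space under $y\mapsto2y/|y|^2$. This image is a unit ball, whence $\Iso\to1$.
\end{proof}

The remaining inequality concerns hypergeometric functions only, and its parameters need not be integers.

\begin{prop}\label{prop:sign}
Let $p,q\geq1$ and $g\geq2$ be real, and let $m=g(p+q)/2$ and $\ell=\pi/g$. If $0<\theta\leq\varphi<\ell$ and $\nu_1>|\nu_2|$, then $\Im\Phi(\nu_1,\nu_2)>0$.
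\end{prop}

\begin{proof}
We compute the argument of $\Phi$ by a complex version of Pr\"ufer's polar coordinates. Throughout, $\Arg$ denotes the principal argument. Define $\sigma(t)\in(0,\pi)$ by $H=m\cot\sigma$, and put $\mu=m/\sin\sigma$ and $\kappa=\sigma'-1$. The function $\sigma$ extends analytically to $[0,\ell]$, with $\sigma(0)=0$ and $\sigma(\ell)=\pi$. Since $H=\frac g2\bigl(p\cot\frac{gt}2-q\tan\frac{gt}2\bigr)$,
\begin{equation}\label{eq:kappa}
\sigma'=\frac{-mH'}{m^2+H^2}=m\cdot\frac{p\cos^2\frac{gt}2+q\sin^2\frac{gt}2}{p^2\cos^2\frac{gt}2+q^2\sin^2\frac{gt}2}\geq\frac m{\max(p,q)}>1 .
\end{equation}
Thus $\kappa>0$. Lemma~\ref{lem:polar} below provides functions $\zeta=\eta+i\xi$ and $\lambda$, smooth in $(t,\nu)\in[0,\ell)\times\R$ and vanishing at $t=0$, such that
\begin{equation}\label{eq:polar}
u=e^{\lambda}\cos\frac{\sigma+i\zeta}2,\qquad\frac{u'}\beta=e^{\lambda}\sin\frac{\sigma+i\zeta}2 .
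\end{equation}
With $\gamma=2\Im\lambda$, they have the following properties for $0<t<\ell$:
\begin{itemize}
\item[(a)] $\zeta'=2\nu+i\kappa-\mu\sinh\zeta$ and $2\lambda'=\mu\cosh\zeta-H$, and $\zeta=\bigl(2\nu+i\frac{m-p}p\bigr)\frac t{p+1}+O(t^2)$ as $t\to0$;
\item[(b)] $\eta$ has the sign of $\nu$, and changing $\nu$ to $-\nu$ changes $\zeta$ to $-\bar\zeta$;
\item[(c)] $\xi>0$ and $\xi+|\gamma|<\sigma-t$;
\item[(d)] if $\nu>0$, then $\partial_\nu\zeta\neq0$ and $-(\sigma-\xi)<\Arg\partial_\nu\zeta<0$.
\end{itemize}
In particular, $\xi$ is a strictly decreasing function of $|\nu|$. The reflection $t\mapsto\ell-t$ exchanges $p$ and $q$, exchanges $u$ and $v$, and replaces $\sigma$ by $\pi-\sigma$. Accordingly,
\[
v=e^{\tilde\lambda}\cos\frac{\pi-\sigma+i\tilde\zeta}2,\qquad-\frac{v'}\beta=e^{\tilde\lambda}\sin\frac{\pi-\sigma+i\tilde\zeta}2,
\]
where $\tilde\zeta=\tilde\eta+i\tilde\xi$ and $\tilde\gamma=2\Im\tilde\lambda$ have the reflected properties. For instance, $\tilde\xi>0$ and $\tilde\xi+|\tilde\gamma|<\pi-\sigma-(\ell-t)$.

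\smallskip\noindent\emph{The argument of $\Phi$.} By the addition formula, $W/\beta=w\,e^{\lambda+\tilde\lambda}\cosh\frac{\zeta+\tilde\zeta}2$. As $0<\xi+\tilde\xi<\pi$, the last factor has positive real part, and its argument $\arctan\bigl(\tanh\frac{\eta+\tilde\eta}2\tan\frac{\xi+\tilde\xi}2\bigr)$ has absolute value less than $(\xi+\tilde\xi)/2$. Hence
\[
\omega:=\frac{\gamma+\tilde\gamma}2+\Arg\cosh\frac{\zeta+\tilde\zeta}2
\]
is an argument of the constant $W/\beta$. Being continuous in $t$, it is independent of $t$. By~(c) and its reflection, $|\omega|<\pi/2$.

The two brackets in~\eqref{def:Phi} are equal to $ie^{\lambda_1+\lambda_2}\sinh\frac{\zeta_1-\zeta_2}2$ and $ie^{\tilde\lambda_1+\tilde\lambda_2}\sinh\frac{\tilde\zeta_1-\tilde\zeta_2}2$. Since $\nu_1>|\nu_2|$, we have $-\pi<\xi_1-\xi_2<0$ and $-\pi<\tilde\xi_1-\tilde\xi_2<0$. So both hyperbolic sines lie in the open lower half-plane. Put
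\[
\tau=\frac{\gamma_1+\gamma_2}2+\Arg\sinh\frac{\zeta_1-\zeta_2}2,\qquad
\tilde\tau=\frac{\tilde\gamma_1+\tilde\gamma_2}2+\Arg\sinh\frac{\tilde\zeta_1-\tilde\zeta_2}2 .
\]
Then $\Phi\neq0$ and
\[
\Phi=-|\Phi|\,e^{-i\Theta},\qquad\text{where}\quad\Theta=\omega_1+\omega_2-\tau(\theta)-\tilde\tau(\varphi).
\]
Thus $\Im\Phi=|\Phi|\sin\Theta$, and it suffices to prove that $0<\Theta<\pi$.

\smallskip\noindent\emph{The upper bound.} By~(a), $\tau(t)\to0$ as $t\to0$. When we differentiate $\tau$ using~(a), the terms containing $\mu$ cancel, and we are left with
\[
\tau'=(\nu_1-\nu_2)\Im\coth\frac{\zeta_1-\zeta_2}2=\frac{(\nu_1-\nu_2)\sin(\xi_2-\xi_1)}{\cosh(\eta_1-\eta_2)-\cos(\xi_1-\xi_2)}>0 .
\]
So $\tau$ is increasing and positive. By reflection $\tilde\tau$ is positive too, and $\Theta<\omega_1+\omega_2<\pi$.

\smallskip\noindent\emph{The lower bound.} Since $\tau(\theta)\leq\tau(\varphi)$, we may assume that $\theta=\varphi$. Evaluating everything at this point, we get
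\[
\Theta=\Arg\cosh\frac{\zeta_1+\tilde\zeta_1}2+\Arg\cosh\frac{\zeta_2+\tilde\zeta_2}2-\Arg\sinh\frac{\zeta_1-\zeta_2}2-\Arg\sinh\frac{\tilde\zeta_1-\tilde\zeta_2}2 .
\]
If $\nu_2\geq0$, the first two arguments are nonnegative by~(b) and the last two are negative, so $\Theta>0$.

If $\nu_2<0$, let $\nu_0=-\nu_2\in(0,\nu_1)$. For $j=0,1$, the points $a_j=e^{-\zeta_j}$ and $b_j=e^{-\tilde\zeta_j}$ lie in the open unit disk. By~(b), $\zeta_2=-\bar\zeta_0$, and likewise for $\tilde\zeta_2$. Therefore
\begin{align*}
\Arg\cosh\frac{\zeta_1+\tilde\zeta_1}2&=\frac{\xi_1+\tilde\xi_1}2+\Arg(1+a_1b_1),\\
\Arg\cosh\frac{\zeta_2+\tilde\zeta_2}2&=-\frac{\xi_0+\tilde\xi_0}2-\Arg(1+a_0b_0),\\
\Arg\sinh\frac{\zeta_1-\zeta_2}2&=\frac{\xi_1-\xi_0}2+\Arg(1-a_1\bar a_0),
\end{align*}
and similarly for the last term of $\Theta$. The terms in $\xi$ and $\tilde\xi$ cancel, which leaves
\[
\Theta=J(a_0,a_1;b_0)+J(b_0,b_1;a_1),
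\]
where
\begin{equation}\label{def:J}
J(a_0,a_1;b)=\Arg(1+a_1b)-\Arg(1+a_0b)-\Arg(1-a_1\bar a_0).
\end{equation}
As $0<\tilde\xi_0<\pi-\sigma$, the first summand is positive by Lemma~\ref{lem:triangle} below. As $0<\xi_1<\sigma$, the second is positive by the same lemma after reflection.
\end{proof}

\begin{lem}\label{lem:polar}
There are smooth functions $\zeta,\lambda$ of $(t,\nu)\in[0,\ell)\times\R$, vanishing at $t=0$, which satisfy~\eqref{eq:polar} and \textup{(a)--(d)}.
\end{lem}

\begin{proof}
We have $u=1+O(t^2)$ and $u'/\beta=\alpha t/(p+1)+O(t^3)$. So~\eqref{eq:polar} defines $\zeta$ and $\lambda$ by continuity on the largest interval $[0,t^*)\subset[0,\ell)$ on which $u^2+(u'/\beta)^2\neq0$. Since $\sigma=mt/p+O(t^2)$, the expansion in~(a) holds. Write $X=(\sigma+i\zeta)/2$. The equation $(u'/\beta)'=\alpha u-Hu'/\beta$ gives
\begin{align*}
X'&=\alpha\cos^2X-\beta\sin^2X-H\sin X\cos X=\tfrac12+i\nu-\tfrac\mu2\sin(2X-\sigma),\\
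\lambda'&=m\sin X\cos X-H\sin^2X=\tfrac\mu2\cos(2X-\sigma)-\tfrac H2 .
\end{align*}
These are the equations in~(a). Taking real and imaginary parts,
\begin{equation}\label{eq:real}
\eta'=2\nu-\mu\sinh\eta\cos\xi,\qquad\xi'=\kappa-\mu\cosh\eta\sin\xi,\qquad\gamma'=\mu\sinh\eta\sin\xi .
\end{equation}
The symmetry in~(b) follows by complex conjugation, and it gives $\eta=0$ for $\nu=0$. For $\nu\neq0$, the function $\eta$ starts with the sign of $\nu$. It keeps this sign because $\eta'=2\nu$ wherever $\eta=0$. In the same way $\xi>0$, because $m>p$ and $\xi'=\kappa>0$ wherever $\xi=0$. Integrating the equation for $\xi$ gives
\begin{equation}\label{eq:budget}
\xi(t)+\int_0^t\mu\cosh\eta\sin\xi\,\dd s=\sigma(t)-t<\pi-\ell,
\end{equation}
where the inequality holds since $\sigma-t$ is increasing. So $\xi$ cannot reach $\pi-\ell$: at the first such point, the integral would be positive. Now~(c) follows from~\eqref{eq:budget} and $|\gamma'|<\mu\cosh\eta\sin\xi$.

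Since $0<\xi<\pi-\ell$ and $\ell\leq\pi/2$, we have $-\cos\xi\leq\cot\ell\,\sin\xi$ with $\cot\ell\geq0$. By~\eqref{eq:real} and~\eqref{eq:budget}, it follows that $|\eta|\leq2|\nu|\ell+\pi\cot\ell$. On the other hand,
\[
|u|^2+|u'/\beta|^2=\bigl|u^2+(u'/\beta)^2\bigr|\cosh\eta,
\]
and the left-hand side never vanishes. Hence $t^*=\ell$.

Finally, let $\nu>0$, so that $\gamma$ is strictly increasing in $t$. The function $\partial_\nu\zeta$ vanishes at $t=0$ and solves $f'=2-\mu\cosh\zeta\cdot f$. Since $\Re(\mu\cosh\zeta)>0$ near $0$, variation of constants gives
\[
\partial_\nu\zeta(t)=2\int_0^t\exp\Bigl(-\int_s^t\mu\cosh\zeta\Bigr)\dd s .
\]
The integrand has argument $\gamma(s)-\gamma(t)\in(-\gamma(t),0)$, and $\gamma(t)<\sigma(t)-\xi(t)<\pi$ by~(c). So the integrand stays in an open convex sector, which then contains the integral. This proves~(d).
\end{proof}

\begin{lem}\label{lem:triangle}
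Fix $t\in(0,\ell)$, and let $a=e^{-\zeta(t)}$, regarded as a function of $\nu>0$. Let $b=|b|e^{-i\vartheta}$ with $0<|b|<1$ and $0<\vartheta<\pi-\sigma(t)$. Then $J(a_0,a_1;b)>0$ whenever $0<\nu_0<\nu_1$.
\end{lem}

\begin{proof}
The point $c=(a+\bar b)/(1+ab)$ lies in the open unit disk, and
\[
1-c_1\bar c_0=\frac{(1-|b|^2)(1-a_1\bar a_0)}{(1+a_1b)(1+\bar a_0\bar b)} .
\]
Comparing with~\eqref{def:J}, we get $J=-\Arg(1-c_1\bar c_0)$. There is no ambiguity modulo $2\pi$, since all four arguments involved lie in $(-\pi/2,\pi/2)$. We must therefore show that $\Im(c_1\bar c_0)>0$.

By~(c), $0<\xi+\vartheta<\pi$, so $\Im(ab)<0$ and
\[
\Im(bc)=\frac{(1-|b|^2)\Im(ab)}{|1+ab|^2}<0 .
\]
Thus $c$ stays in a fixed open half-plane bounded by a line through $0$, and it is enough to prove that its argument increases strictly with $\nu$. We have
\[
\frac{\partial_\nu c}c=-(1-|b|^2)\,\frac{\partial_\nu\zeta}N,\qquad
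N=\Bigl(1+\frac{\bar b}a\Bigr)(1+ab)=1+|b|^2+2|b|\cosh\bigl(\eta+i(\xi+\vartheta)\bigr).
\]
The second expression for $N$ shows that $\Im N>0$. In the first, the two factors have arguments in $(0,\xi+\vartheta)$ and in $(-\pi/2,0)$. Hence $0<\Arg N<\xi+\vartheta$. Together with~(d), this places the argument of $\partial_\nu\zeta/N$ in $(-\sigma-\vartheta,0)\subset(-\pi,0)$. So $\Im(\partial_\nu c/c)>0$, as required.
\end{proof}

The proof of Theorem~\ref{thm:mono} is now complete, and we return to the question of uniqueness. Here we do use classification results. By work of Cartan (see~\cite[Ch.~3]{CeRy}), the families with $g\leq3$ are homogeneous. For $g=2$ they consist of products of two spheres. For $g=3$ there are four families, in $\Sph^4$, $\Sph^7$, $\Sph^{13}$ and $\Sph^{25}$, each with $p=q$ and with minimal member $M_{\ell/2}$. If $g\in\{4,6\}$ and $p=q$, then $p\in\{1,2\}$ by~\cite{Ab}. In that case, by~\cite{Ta,OzTa,DoNe,Mi}, the family consists of orbits of the isotropy representation of a symmetric space with root system $B_2$ (for $g=4$) or $G_2$ (for $g=6$).

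\begin{thm}\label{thm:unique}
Let $g\geq2$. The compact M\"obius images of $M$ in $\R^n$ are determined up to similarity by their isoperimetric ratio if and only if $M$ is congruent to $\Sph^k(1/\sqrt2)\times\Sph^k(1/\sqrt2)\subset\Sph^{2k+1}$ for some $k\geq1$, or to one of Cartan's four minimal hypersurfaces with $g=3$. For any other $M$, every ratio less than~$1$ and close enough to~$1$ is attained by two images that are not similar.
\end{thm}

\begin{proof}
In the listed cases, an isometry of $\Sph^n$ preserves $M$ and exchanges its two sides: the exchange of the factors for $g=2$, and the antipodal map for $g=3$. So two poles giving the same ratio may be assumed to lie on the same side of $M$. By Theorem~\ref{thm:mono} they lie on the same $M_\theta$, and by homogeneity the two images are congruent.

Conversely, Theorem~\ref{thm:mono} shows that every ratio less than~$1$ and close enough to~$1$ is attained by two poles $x,x'$ on opposite sides of $M$. Suppose that $\pi_x(M)$ and $\pi_{x'}(M)$ are similar. Then a M\"obius transformation $T$ of $\Sph^n$ preserves $M$ and sends $x$ to $x'$. Under $T$, the norm of the trace-free second fundamental form is divided by the conformal factor. This norm is a nonzero constant on $M$, so the conformal factor equals $1$ on $M$. Its reciprocal is the restriction of an affine function, and $M$ lies in no hyperplane. Hence $T$ is an isometry. It exchanges the two sides of $M$, and therefore exchanges $M_0$ and $M_\ell$. This forces $p=q$ and $\varphi=\ell/2$, which gives the listed cases when $g\leq3$.

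It remains to exclude $g\in\{4,6\}$. Since $T$ reverses the unit normal, it sends the $j$-th principal distribution of $M$ to the $(g+1-j)$-th. These distributions correspond to the positive roots $r$, which are alternately long and short. As $g$ is even, $T$ exchanges the sum of the long-root distributions with the sum of the short-root ones. Write $\mathfrak k=\mathfrak k_0\oplus\bigoplus_{r>0}\mathfrak k_r$ for the root decomposition of the isotropy algebra. A sum of principal distributions is integrable if and only if $\mathfrak k_0$ and the corresponding spaces $\mathfrak k_r$ span a subalgebra. This holds for the long roots, which form a closed subsystem. It fails for the short roots: in both $B_2$ and $G_2$ there are short roots $r,r'$ such that $r+r'$ is a long root, and then $[\mathfrak k_r,\mathfrak k_{r'}]$ has a nonzero component in $\mathfrak k_{r+r'}$. So $T$ cannot exist.
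\end{proof}

\begin{rem}
For $g=2$ we have $M=\Sph^q(\cos\varphi)\times\Sph^p(\sin\varphi)$, and its images are the compact cyclides of Dupin of characteristic $(p,q)$. Expanding $(1-x\cdot y)^{-m}$ binomially and averaging over the two spheres identifies $K$ with an Appell series:
\[
K(\theta,\varphi)=\sum_{j,k\geq0}\frac{(\frac m2)_{j+k}\,(\frac{m+1}2)_{j+k}}{(\frac{p+1}2)_j\,(\frac{q+1}2)_k\;j!\,k!}\,(\sin\theta\sin\varphi)^{2j}(\cos\theta\cos\varphi)^{2k}.
\]
When $p=q=1$, the surface $\pi_x(M)$ is similar to the inversion of the torus of revolution with radii $R=1/\cos\varphi$ and $1$ about the point $(\tan\varphi\,\tan\frac\theta2,0,0)$. In this case Theorems~\ref{thm:mono} and~\ref{thm:unique} are the results of~\cite{BoYuYu}. The further choice $\varphi=\pi/4$, $z=\tan\frac\theta2$ gives the function $\Iso(z)$ of~\cite{YuCh,MeMe,BoYu}.
\end{rem}

\begin{rem}
The inequality $\kappa>0$, on which Proposition~\ref{prop:sign} rests, has a geometric meaning. By the Riccati equation for parallel hypersurfaces, $-H'=m+H^2/m+|S^\circ|^2$, where $S^\circ$ is the trace-free shape operator of $M_t$. Then~\eqref{eq:kappa} reads
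\[
\kappa=\frac{m\,|S^\circ|^2}{m^2+H^2}.
\]
So $\kappa$ is positive precisely because the $M_t$ are not umbilic. For round spheres $\kappa$ and $\xi$ vanish and $\Phi$ is real, in agreement with $\Iso\equiv1$.
\end{rem}

\end{document}
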